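\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,stmaryrd,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}[thm]{Remark}
\numberwithin{equation}{section}

\title{Norm inflation at a density jump for the Euler--Korteweg system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35Q55, 35R25, 35C06}
\keywords{Euler--Korteweg system, Riemann problem, self-similar solution, norm inflation}

\begin{document}

\begin{abstract}
We determine the capillarity laws $\kappa(v)$ for which the shock tube problem for the Euler--Korteweg system has solutions obeying the natural scale-invariant bounds. If $\kappa^{-1/4}$ is affine, weak smoothed steps give uniformly bounded solutions, which converge as the width goes to zero. For any other law these bounds fail. They fail for every jump outside an explicit resonant set, and a weak jump of size $\delta$ is amplified to size $\delta^{7/8}$, or loses smoothness, in a time that vanishes with its width.
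\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of the problem and motivation}

In mass Lagrangian coordinates, a one-dimensional capillary fluid is governed by the Euler--Korteweg system
\begin{equation}\tag{EK}\label{EK}
v_t=u_x,\qquad u_t+S_x=0,\qquad S=p(v)+S_0,\quad S_0=\kappa(v)v_{xx}+\tfrac12\kappa'(v)v_x^2 .
\end{equation}
Here $v$ is the specific volume and $u$ the velocity. The pressure $p$ and the capillarity $\kappa>0$ are smooth on an open interval $\mathcal V\subset(0,\infty)$, and we make no assumption on the sign of $p'$. The Eulerian capillarity is $K(\rho)=\rho^{-5}\kappa(1/\rho)$, see \cite{BDDJ}. Thus $\kappa=v^{-5}$ is the classical model with constant $K$, and $\kappa=v^{-4}$ describes quantum fluids.

The shock tube problem is the Riemann problem for a fluid at rest. Given two states $v_\pm=v_*\pm\delta$ in $\mathcal V$, with $\delta>0$, we take
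\begin{equation}\label{data}
v(0,x)=v_*+\delta\,\vartheta(x/\e),\qquad u(0,x)=0 ,
\end{equation}
where $\vartheta$ is a fixed smooth function with $|\vartheta|\le1$ and $\vartheta(x)=\pm1$ for $\pm x\ge1$. The case $\e=0$ stands for the sharp step $v_*+\delta\sgn x$. Steps are the basic data of dispersive hydrodynamics, and modulation theory predicts their long-time behavior for very general dispersive fluids (see \cite{Ho} and the references there). Our concern is whether the evolution can start from such data.

\bigskip

When $p=0$, the system is invariant under $(v,u)\mapsto(v,\lambda u)(\lambda^2t,\lambda x)$, and so is the sharp step. The pressure is of lower order at small scales. The problem is therefore critical, and one expects a solution which is asymptotically self-similar as $t\to0$.

The Cauchy theory stops well short of this regularity. System \eqref{EK} is a quasilinear Schr\"odinger equation with quadratic interactions, which is locally well-posed for smooth data \cite{BDD} (see also \cite{MMT}). Even for cubic quasilinear equations, the theory of Ifrim and Tataru \cite{IT} requires data in $H^s$ with $s>1$, whereas a step is not in $H^{1/2}_{\rm loc}$.

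Jumps have been treated in two situations. With viscosity, see \cite{Ha,BH}. Without viscosity, some special capillarities reduce the system to a semilinear Schr\"odinger equation \cite{ARS,CDS}. For the cubic defocusing equation, the step is resolved through a Gibbs phenomenon \cite{DM}, as in the linear case \cite{BT}, and then through dispersive shocks and rarefactions \cite{Je}. Other dispersive flows also resolve critical singularities in a self-similar way. This is the case for the binormal flow \cite{BV}, the modified KdV equation \cite{CC} and capillary water waves \cite{CCGGP}. To our knowledge, nothing was known for \eqref{EK} with a jump and a general $\kappa$.

\bigskip

We show that the expected picture is wrong for \eqref{EK}, except for a two-parameter family of capillarities. The pressure plays no role in this alternative.

\subsection{Definitions and statement of the main results}

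Set
\[
h=\kappa^{-1/4},\qquad e=u^2+v_x^2,\qquad H=\tfrac12(u^2+\kappa v_x^2),
\]
and let $\Pi'=p$. Since $v_xS=\partial_x(\Pi+\frac12\kappa v_x^2)$, for every constant $\bar v$ we have the conservation law of pseudomomentum
\begin{equation}\label{pseudo}
\partial_t\big(-(v-\bar v)u\big)+\partial_x\Phi_{\bar v}=0,\qquad \Phi_{\bar v}=H+\Pi(v)-(v-\bar v)S=\Phi_0+\bar vS .
\end{equation}

Let us first describe the mechanism heuristically. A jump emits short waves of all frequencies. At time $t$ they fill both half-lines, with mean energy densities $E_\pm/t$. They exert a radiation stress, in the sense of \cite{Wh}. On the two sides, the mean values of $S_0$ and $\Phi_{v_\pm}$ are, to leading order,
\[
2\frac{h'}{h}(v_\pm)\frac{E_\pm}{t}\qquad\text{and}\qquad \frac{2E_\pm}{t}.
\]
Neither is integrable at $t=0$. Unless an infinite amount of momentum or pseudomomentum piles up at the origin, the fluxes $S$ and $\Phi_0$ must each take the same mean value on both sides. This is a homogeneous linear system for $E_\pm/h(v_\pm)$, with determinant
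\begin{equation}\label{D}
D=h(v_+)h'(v_-)-h(v_-)h'(v_+)-(v_+-v_-)h'(v_+)h'(v_-).
\end{equation}
If $D\ne0$, the jump cannot radiate. On the other hand, it has to radiate in order to spread.

We call the pair $v_\pm$ \emph{resonant} if $D=0$. This means that the tangents to the graph of $h$ at $v_\pm$ meet on the $v$-axis, or are both horizontal. For weak jumps, $D=-2\delta\,(hh'')(v_*)+O(\delta^3)$. For $\kappa=v^{-n}$, no pair is resonant unless $n=0$ or $n=4$.

\bigskip

To measure solutions, we use the scaling operator $I=2t\partial_t+x\partial_x$ and its counterpart for the velocity,
\[
Iv=2tu_x+xv_x,\qquad Ju=xu-2tS_0 .
\]
Let $\|(v,u)\|_{\mathcal X(T)}$ be the sum of
\[
\sup_{0<t\le T,\ |x|\le1}\Big(\sqrt t\,(|u|+|v_x|)+\frac{|x|}{\sqrt t}\,|v(t,x)-v(0,x)|\Big)
\]
and
\[
\sup_{0<t\le T,\ \e\le\sqrt t\le r\le1}\ r^{-1/2}\big(\|Iv(t)\|_{L^2(-r,r)}+\|Ju(t)\|_{L^2(-r,r)}\big).
\]
These quantities are scale-invariant, apart from the restriction to $|x|\le1$. They are $O(\delta)$ for the linearized problem, uniformly in $\e$.

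\begin{thm}[Jumps of any size]\label{thm1}
Assume that $D\neq0$. Let $M,T>0$ and let $\mathcal K\subset\mathcal V$ be compact.
\begin{enumerate}
\item[(i)] For all small $\e>0$, problem \eqref{EK}--\eqref{data} has no smooth solution on $[0,T]\times[-1,1]$ with $v\in\mathcal K$ and $\|(v,u)\|_{\mathcal X(T)}\le M$.
\item[(ii)] For $\e=0$, there is no smooth solution on $(0,T]\times[-1,1]$ with these two properties for which $u(t)$ and $v(t)u(t)$ stay bounded in $\mathcal D'(-1,1)$ as $t\to0$.
\end{enumerate}
\end{thm}

\begin{nb}
Suppose that $p=0$. For a self-similar solution $v=V(x/\sqrt t)$, $u=t^{-1/2}U(x/\sqrt t)$, we have $Iv=0$ and $Ju$ is constant. Its norm is finite as soon as $U,V'$ are bounded and $V(y)=v_\pm+O(1/|y|)$ at $\pm\infty$. By (ii), if $D\ne0$ then $u$ or $vu$ diverges as a distribution when $t\to0$ for every such solution. For $\kappa=1$, the explicit Fresnel solution has all the properties listed in (ii).
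\end{nb}

For weak jumps, the failure is already visible on the amplitude of the solution, without any derivative or weight. Define
\[
\|u\|_*=\sup\Big\{\Big|\int_a^bu\,dx\Big|:\ [a,b]\subset[-1,1]\setminus\{0\},\ \tfrac12\le a/b\le2\Big\}.
\]
This is the largest momentum carried by a dyadic slab of fluid. On the whole line, a \emph{smooth solution} is one whose derivatives of all orders are bounded.

\begin{thm}[Amplification of weak jumps]\label{thm2}
Assume that $h''(v_*)\ne0$. There is $\delta_0>0$ with the following property. If $0<\delta\le\delta_0$, $\e>0$ and $T:=\e^2\exp(\delta^{-9})\le\delta^4$, then every smooth solution of \eqref{EK}--\eqref{data} on $[0,T]\times\R$ satisfies
\[
\sup_{0\le t\le T}\big(\|v(t)-v_*\|_{L^\infty}+\|u(t)\|_*\big)>\delta^{7/8}.
\]
\end{thm}

The quantity in brackets equals $\delta$ at $t=0$, and $T\to0$ as $\e\to0$. The assumption on $h$ is sharp, as our last result shows.

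\begin{thm}[The exceptional capillarities]\label{thm3}
Assume that $h$ is affine near $v_*$. There are $\delta_0,C>0$ such that, for $0<\delta\le\delta_0$ and $0<\e\le1$, problem \eqref{EK}--\eqref{data} has a smooth solution on $[0,1]\times\R$ with
\[
\sup_{0\le t\le1}\big(\|v(t)-v_*\|_{L^\infty}+\|u(t)\|_*\big)+\|(v,u)\|_{\mathcal X(1)}\le C\delta .
\]
As $\e\to0$, the functions $v,v_x,u$ converge locally uniformly on $(0,1]\times\R$. The limit does not depend on $\vartheta$ and solves \eqref{EK} in the sense of distributions. As $t\to0$, it satisfies $v(t)\to v_*+\delta\sgn x$ in $L^2_{\rm loc}$ and $h(v(t))u(t)\to0$ in $\mathcal D'$.
\end{thm}

Consequently, the estimate of Theorem \ref{thm3} holds near every state $v_*$ if and only if $\kappa=(\alpha+\beta v)^{-4}$. For the classical model with constant $K$, it fails for every jump.

\begin{nb}
Theorems \ref{thm1} and \ref{thm2} say that a smooth solution either breaks down or violates the bounds. We do not decide which of the two happens, and we do not exclude a limit as $\e\to0$ in a weaker sense. Resonant pairs of a non-affine $h$ are not covered by Theorem \ref{thm1}. The exponents $7/8$ and $9$ have not been optimized.
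\end{nb}

Section \ref{sec:upper} shows that the radiated flux is bounded independently of $\e$. For weak jumps this requires cubic corrections to the conservation laws, in the spirit of \cite{IT}, and an interaction functional of the type used in \cite{PV}. Section \ref{sec:lower} contains the opposite estimates, which do not depend on the form of $\kappa$. Section \ref{sec:semi} constructs solutions of a semilinear equation with step data. The three theorems are deduced in Section \ref{sec:proofs}.

\section{Upper bounds on the flux}\label{sec:upper}

Let $\varphi_x=u$. For a test function $\theta(x)$ and a smooth $f=f(v,\varphi)$, an integration by parts gives
\begin{equation}\label{ibp}
\int\theta fS_0=-\int\theta\Big((f_v\kappa+\tfrac12f\kappa')v_x^2+f_\varphi\kappa\,uv_x\Big)-\int\theta'f\kappa v_x .
\end{equation}
We also note that $S_0=G(v)_{xx}-\frac12\kappa'v_x^2$, where $G'=\kappa$.

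We say that \textbf{(H1)} holds if $T\le1$ and $(v,u)$ is a solution of the kind described in Theorem \ref{thm1}, (i) or (ii). Under (H1), constants may depend on $M,T,\mathcal K,v_\pm$, but not on $\e$.

\begin{lem}[Jumps of any size]\label{lem:up1}
Assume \textup{(H1)} and $D\ne0$. If $0<r_0<1/2$ and $\e\le r_0/2$, then
\[
\int_0^T\int_{r_0\le|x|\le1/2}e\,dx\,dt\lesssim_{r_0}1 .
\]
\end{lem}

\begin{proof}
Fix $0\le\theta_+\in C_c^\infty((r_0/2,1))$, positive on $[r_0,1/2]$ and of integral $1$, and let $\theta_-(x)=\theta_+(-x)$. Write $\br f_\pm=\int_\tau^T\int\theta_\pm f$. We take $\tau=0$ if $\e>0$, and $\tau>0$ arbitrary if $\e=0$. In the second case, all bounds are uniform in $\tau$.

On the support of $\theta_\pm$, the functions $w=v-v_\pm$ and $V=\int_0^tu\,dt'$ are $O(\sqrt t)$, and $V_x=w$. Since $e\lesssim1/t$, any term of size $1+\sqrt e+\sqrt t\,e$ has a bounded integral. Put $B_\pm=\kappa(v_\pm)\br{v_x^2}_\pm$. From \eqref{ibp} with $f=1$ and $f=w$,
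\[
\br S_\pm=2\frac{h'}h(v_\pm)B_\pm+O(1),\qquad \br{wS}_\pm=-B_\pm+O(1).
\]
Next, test the identity $(Vu)_t=u^2+wS-(VS)_x$ against $\theta_\pm$. The term $\iint\theta_\pm'VS$ is bounded, after one integration by parts in $G(v)_{xx}$. Hence $\br{u^2}_\pm=B_\pm+O(1)$, and so $\br{\Phi_{v_\pm}}_\pm=2B_\pm+O(1)$.

Finally, test $u_t+S_x=0$ and \eqref{pseudo} against the compactly supported primitive of $\theta_--\theta_+$. The terms at times $\tau$ and $T$ are bounded by assumption. Thus $\br S_+-\br S_-$ and $\br{\Phi_0}_+-\br{\Phi_0}_-$ are bounded. With $\xi_\pm=B_\pm/h(v_\pm)$, this reads
\[
h'(v_+)\xi_+-h'(v_-)\xi_-=O(1),\qquad (h-vh')(v_+)\xi_+-(h-vh')(v_-)\xi_-=O(1).
\]
The determinant is $D$. Therefore $B_\pm$ and $\br{u^2}_\pm$ are bounded.
\end{proof}

We turn to weak jumps. Put $\sigma=v-v_*$ and $\eta=\delta^{7/8}$. We say that \textbf{(H2)} holds if $\delta$ is small, $T=\e^2\exp(\delta^{-9})\le\delta^4$, and $(v,u)$ is a smooth solution of \eqref{EK}--\eqref{data} on $[0,T]\times\R$ with
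\[
\|\sigma(t)\|_{L^\infty}+\|u(t)\|_*\le\eta\qquad\text{for }0\le t\le T.
\]
Under (H2), constants depend on neither $\delta$ nor $\e$. We normalize $\kappa(v_*)=1$ by rescaling $t$ and $u$, which only affects these constants. We also assume $p(v_*)=\Pi(v_*)=0$.

Let $\Gamma_s(x)=(4\pi s)^{-1/2}e^{-x^2/4s}$, and define
\[
f^s=\Gamma_s*f,\qquad [f](t,s)=f^s(t,0),\qquad E(t,s)=[e](t,s).
\]
We shall often use that $|\partial_x^j\Gamma_s|\lesssim s^{-j/2}\Gamma_{2s}$, and that $\Gamma_s\le(s'/s)^{1/2}\Gamma_{s'}$ for $s\le s'$. Write $P=-\sigma u$ and $\Phi=\Phi_{v_*}$. Expanding \eqref{pseudo}, we find
\begin{equation}\label{Phi}
\Phi=\tfrac12u^2+\tfrac32\sigma_x^2-\tfrac12(\sigma^2)_{xx}+O(\eta\sigma_x^2)+\partial_x^2O(\eta^3)+O(\eta^2).
\end{equation}
In particular, for $s\le1$,
\begin{equation}\label{PhiE}
\tfrac13E-C\eta^2/s\le[\Phi]\le CE+C\eta^2/s .
\end{equation}

\begin{lem}[Weak jumps]\label{lem:up2}
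Assume \textup{(H2)} and $h''(v_*)\ne0$. Then
\begin{equation}\label{flux}
\int_0^tE(t',s)\,dt'\lesssim\delta^{-4}\qquad\text{for }\e^2\le t\le T/2,\quad \delta\le s/t\le\delta^{-1}.
\end{equation}
\end{lem}

\begin{proof}
The determinant $D$ is now only of size $\delta$, which is smaller than $\eta$. We must therefore show that the cubic terms in the fluxes do not contribute.

\medskip
\emph{Step 1. Negligible terms.} Fix $t$, and let
\[
\ell^2=2t/\delta,\qquad \omega(t')=(1-t'/2t)_+^2,\qquad F=\int\omega(t')E(t',\ell^2)\,dt'.
\]
Then $\e\le\ell\le1/2$. It suffices to prove that $F\lesssim\delta^{-3}$, because $\Gamma_s\lesssim\delta^{-1}\Gamma_{\ell^2}$. We write $a\approx b$ if
\[
|a-b|\lesssim\delta^{-1/2}(1+F^{1/2})+\delta^{3/2}F .
\]
Since $|\omega'|\lesssim\omega^{1/2}/t$, the Cauchy--Schwarz inequality shows that the space-time integral of any term of size
\begin{equation}\label{negl}
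(|\omega'|+\omega\ell^{-2})\,\Gamma_{\ell^2}\,(1+\ell\sqrt e)+\eta^2\omega\,\Gamma_{\ell^2}\,e
\end{equation}
is $\approx0$.

Take $0\le\theta_0\in C_c^\infty((1,2))$ of integral $1$, and set $\theta_\pm=\ell^{-1}\theta_0(\pm x/\ell)$ and $\br f_\pm=\iint\omega\theta_\pm f$. Until the end of Step 2 we fix one sign and omit it.

Let $w=v-v_\pm$, and let $\varphi$ be the primitive of $u$ with $\int\theta\varphi=0$. On the support of $\theta$, both functions are $O(\eta)$ and vanish at time $0$. They satisfy
\[
w_t=u_x,\qquad \varphi_t=-S+\bar S,\qquad\text{where }\ \bar S=\int\theta S=O\big(E(\cdot,\ell^2)+\ell^{-2}\big).
\]
The mean $\bar w=\int\theta w$ satisfies $\bar w'=\int\theta''\varphi=O(\eta\ell^{-2})$. Hence $|\bar w|\lesssim\eta\delta\le\eta^2$ on the support of $\omega$. It follows that
\[
\br{w\bar S}\approx\br{w^2\bar S}\approx\br{\varphi^2\bar S}\approx0 .
\]

\medskip
\emph{Step 2. The cubic moments vanish.} Set $k_j=\kappa^{(j)}(v_\pm)$ and
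\[
A=\br{u^2},\quad B=\br{w_x^2},\quad X=\br{wu^2},\quad Y=\br{ww_x^2},\quad Z=\br{\varphi uw_x}.
\]
By \eqref{ibp} and \eqref{negl},
\begin{align*}
\br S&\approx-\tfrac12k_1B-\tfrac12k_2Y,& \br{wS}&\approx-k_0B-\tfrac32k_1Y,\\
\br{w^2S}&\approx-2k_0Y,& \br{\varphi^2S}&\approx-2k_0Z .
\end{align*}
The time derivatives of $w\varphi$, $\varphi^3$ and $w^2\varphi$ have negligible brackets. Computing them, and integrating by parts the terms containing $u_x$, we get respectively
\[
A\approx k_0B+\tfrac32k_1Y,\qquad Z\approx0,\qquad -2Z-2X+2k_0Y\approx0 .
\]

For one more relation, let $W=\int_{-\infty}^x\theta(w-\bar w)\,dx'$. This function is $O(\eta)$ and is supported in $\pm[\ell,2\ell]$. On that interval,
\[
W_t=\theta u-\theta'\varphi+\int_{-\infty}^x(\theta''\varphi-\bar w'\theta)\,dx'=\theta u+O(\eta\ell^{-2}).
\]
We test \eqref{pseudo}, with $\bar v=v_\pm$, against $\omega W$. This gives
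\[
0\approx-X+\br{wH}-\br{w^2S}\approx-\tfrac12X+\tfrac52k_0Y .
\]
Together with $X\approx k_0Y$, it forces $X\approx Y\approx0$. Consequently $\br S\approx-\frac12k_1B$ and $\br{\Phi_{v_\pm}}\approx2k_0B$. Since $h'/h=-\kappa'/4\kappa$ and $\Phi_{v_\pm}=\Phi\pm\delta S$, we obtain
\begin{equation}\label{side}
\big(h(v_\pm)\mp\delta h'(v_\pm)\big)\br S_\pm\approx h'(v_\pm)\br\Phi_\pm .
\end{equation}

\medskip
\emph{Step 3. Comparison of the two sides.} The primitives of $\theta_--\theta_+$ and of $\Gamma_{\ell^2}-\theta_+$ that vanish at infinity are $O(\ell\,\Gamma_{\ell^2})$. Test $u_t+S_x=0$ and $P_t+\Phi_x=0$ against them, with the weight $\omega$. We find
\[
\br S_+\approx\br S_-,\qquad \br\Phi_-\approx\br\Phi_+\approx\int\omega\,[\Phi](t',\ell^2)\,dt'\ge\tfrac13F-C ,
\]
where we used \eqref{PhiE}. We have
\[
h(v_\pm)\mp\delta h'(v_\pm)=h(v_*)+O(\delta^2),\qquad h'(v_+)-h'(v_-)=2\delta h''(v_*)+O(\delta^3).
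\]
Moreover $|\br S_\pm|+|\br\Phi_\pm|\lesssim1+F$. Subtracting the two relations \eqref{side} thus yields $\delta\br\Phi_+\approx0$. Therefore
\[
\delta F\lesssim\delta^{-1/2}(1+F^{1/2})+\delta^{3/2}F,
\]
and $F\lesssim\delta^{-3}$.
\end{proof}

\section{Lower bounds on the flux}\label{sec:lower}

Under (H1), the energy present near the origin is transported along the rays $x=kt$.

\begin{lem}[Radiation of a jump of any size]\label{lem:low1}
Assume \textup{(H1)}. There are $c,t_*>0$ and $r_0\in(0,1/2)$, independent of $\e$, such that
\[
\int_{r_0\le|x|\le1/2}e(t,x)\,dx\ge\frac ct\qquad\text{for }\e<t\le t_* .
\]
\end{lem}

\begin{proof}
The energy law is $H_t+\partial_x(uS_0-\kappa v_xu_x)=-p'uv_x$. By the definition of $I$ and $J$, its flux can be written
\[
uS_0-\kappa v_xu_x=\frac xtH-\frac{u\,Ju+\kappa v_x\,Iv}{2t}.
\]
Let $\chi(z)=(1-z^2)_+^2$, so that $\chi'^2\lesssim\chi$. For $k>0$, set $\mathcal H(t)=\int\chi(x/kt)H\,dx$. In $\mathcal H'$, the term $xH/t$ cancels with the time derivative of the weight. Thus, as long as $\e\le\sqrt t\le kt\le1$,
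\begin{equation}\label{ray}
|\mathcal H'|\lesssim k^{-1/2}t^{-3/2}\mathcal H^{1/2}+\mathcal H .
\end{equation}

Let $R=\max(1,2M/\delta)$, and let $L\ge2R$ be a large constant. Given $t_1$ with $\e<t_1\le t_*:=\min(T,1/4L^2)$, choose $k=1/2t_1$ and $t_0=(L/k)^2$. Then $\e\le\sqrt{t_0}$, $t_0\le t_1$, and \eqref{ray} holds on $[t_0,t_1]$.

We have $|v(t_0,\pm R\sqrt{t_0})-v_\pm|\le M/R\le\delta/2$. So $v(t_0)$ varies by at least $\delta$ on $|x|\le R\sqrt{t_0}$, and $\mathcal H(t_0)\ge c_0t_0^{-1/2}$ with $c_0$ independent of $L$. Since
\[
\int_{t_0}^\infty k^{-1/2}t^{-3/2}\,dt=2L^{-1/2}t_0^{-1/4},
\]
we can fix $L$ so large that \eqref{ray} gives $\mathcal H(t_1)\gtrsim t_0^{-1/2}=1/(2Lt_1)$. This bounds $\int_{|x|\le1/2}e(t_1)$ from below. The region $|x|\le r_0$ contributes at most $2r_0M^2/t_1$, and it remains to take $r_0$ small.
\end{proof}

Under (H2) we have no pointwise control of derivatives, and we need a different argument. We first check that the solution keeps a memory of the jump at scales larger than $\sqrt t$.

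\begin{lem}\label{lem:memory}
Assume \textup{(H2)}. For $0<t\le T$ and $t\le s\le1$,
\[
\big|[\sigma](t,s)-[\sigma](0,s)\big|+\sqrt s\,\big|[\sigma_x](t,s)-[\sigma_x](0,s)\big|\lesssim\eta\big(\sqrt{t/s}+s\big).
\]
\end{lem}

\begin{proof}
We must bound $\int\gamma\,(\sigma(t)-\sigma(0))$ for $\gamma=\Gamma_s$ and $\gamma=\sqrt s\,\Gamma_s'$. Split $\gamma$ with a smooth dyadic partition of unity. The regions $|x|\lesssim\sqrt t$ and $|x|\gtrsim1$ contribute $O(\eta\sqrt{t/s})$ and $O(\eta s)$, because $|\sigma|\lesssim\eta$.

Any other piece $\gamma_r$ is supported in an interval $\pm[r/2,2r]\subset[-1,1]$, and $\|\gamma_r''\|_{L^1}\lesssim1/(r\sqrt s)$. On that interval $u$ has a primitive $\varphi=O(\eta)$. Hence
\[
\Big|\frac d{dt}\int\gamma_r\sigma\Big|=\Big|\int\gamma_r''\varphi\Big|\lesssim\frac{\eta}{r\sqrt s}.
\]
We integrate in time and sum over dyadic $r\gtrsim\sqrt t$.
\end{proof}

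\begin{prop}[Radiation of a weak jump]\label{prop:low2}
Assume \textup{(H2)}. Estimate \eqref{flux}, with any given implicit constant, is false if $\delta$ is small enough.
\end{prop}

\begin{proof}
Suppose that \eqref{flux} holds. We construct a functional which is bounded by a power of $1/\delta$, but grows on average like $\delta^2\log t$. Set
\[
\nu=\eta^{2/3},\qquad N(t,s)=\int_0^t[\Phi](t',s)\,dt'.
\]
Since $P_t+\Phi_x=0$ and $P(0)=0$,
\begin{equation}\label{N}
N_t=[\Phi],\qquad N_s=\int\Gamma_s'P\,dx=O(\eta s^{-1/2}E^{1/2}).
\end{equation}
We also write $S=\sigma_{xx}+\mathcal R$. Taking $G(v_*)=0$, we have
\begin{equation}\label{R}
\mathcal R=(G(v)-\sigma)_{xx}-\tfrac12\kappa'\sigma_x^2+p,\qquad |G(v)-\sigma|\lesssim\eta^2,\quad |(G(v)-\sigma)_x|\lesssim\eta|\sigma_x| .
\end{equation}

\emph{Step 1. Averages in logarithmic time.} Let $\varpi$ be a smooth probability density supported in $[\log(2\e^2),\log(T/8)]$, with $|\varpi'|\lesssim\delta^{18}$. Such a density exists, as this interval has length comparable to $\delta^{-9}$. Put
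\[
\av g=\int g(t)\,\varpi(\log t)\,\frac{dt}t .
\]
If $\int_t^{2t}|g|\,dt'/t'\lesssim\delta^{-5}$ for $\e^2\le t\le T/4$, an integration by parts gives
\begin{equation}\label{total}
\av{tg'}=O(\delta^4).
\end{equation}
Let $\delta\le\lambda\le1/\delta$. By \eqref{flux} and \eqref{PhiE}, estimate \eqref{total} applies to $g=N(t,\lambda t)$. It also applies to any $g$ with $|g|\lesssim\delta^{-1}(1+tE(t,\lambda t))$. All the functions to which we apply it below are sums of functions of these two kinds.

For $1\le\lambda\le1/\delta$, \eqref{N} and \eqref{PhiE} give
\[
t\frac d{dt}N(t,\lambda t)\ge\tfrac14\,tE(t,\lambda t)-C\eta^2\lambda .
\]
We average this inequality. For $\lambda\le1$ we use $\Gamma_{\lambda t}\le\lambda^{-1/2}\Gamma_t$. We obtain
\begin{equation}\label{Eav}
\av{tE(t,\lambda t)}\lesssim\eta^2(\lambda+\lambda^{-1/2}),\qquad 0<\lambda\le1/\delta .
\end{equation}

\medskip
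\emph{Step 2. The functional.} Define two functions of $(t,s)$ and one function of $\lambda$ by
\[
\zeta=[\sigma_x]+i[u],\qquad g=\tfrac12[\sigma]^2,\qquad a(\lambda)=\av{t\,(g_s-\lambda g_t)(t,\lambda t)} .
\]
The aim of this step is to prove that
\begin{equation}\label{key}
\tfrac12\av{t|\zeta(t,\nu t)|^2}-a(\nu)\le C\eta^{7/3}.
\end{equation}

In this step $s=\nu t$, $\tilde f=f^s$ and $E_*=E(t,4t)$. The regularized unknowns solve
\[
\tilde\sigma_t=\tilde u_x+\nu\tilde\sigma_{xx},\qquad \tilde u_t=-\tilde\sigma_{xxx}-\tilde{\mathcal R}_x+\nu\tilde u_{xx}.
\]
Set $Q=-\tilde\sigma\tilde u$ and $\Psi=\frac12\tilde u^2+\frac32\tilde\sigma_x^2-\frac12(\tilde\sigma^2)_{xx}$. Then
\[
Q_t+\Psi_x=\tilde\sigma\tilde{\mathcal R}_x-\nu\tilde\sigma_{xx}\tilde u-\nu\tilde\sigma\tilde u_{xx}.
\]
Let $\Omega(t,x)=\int_0^x\Gamma_t-\frac12\sgn x$. It satisfies $|\Omega|\lesssim\sqrt t\,\Gamma_t$ and $\partial_t\Omega=\Gamma_t'$, while $\partial_x\Omega$ is $\Gamma_t$ minus the Dirac mass at $0$. Our functional is
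\[
\mathcal N(t)=N(t,(1+\nu)t)-\int\Omega\,Q\,dx .
\]
We differentiate it, use $\Gamma_{t+s}=\Gamma_t*\Gamma_s$, and integrate by parts the terms containing $\Psi_x$ and $\tilde u_{xx}$. This gives
\[
\mathcal N'=(\Psi+\nu\tilde\sigma\tilde u_x)\big|_{x=0}+\mathcal T_1+\mathcal T_2+\mathcal T_3+\mathcal T_4,
\]
where
\begin{align*}
\mathcal T_1&=\int\Gamma_t(\tilde\Phi-\Psi),&
\mathcal T_2&=\int\Gamma_t'\big((1+\nu)\tilde P-Q\big),\\
\mathcal T_3&=\nu\int\big(\Omega\tilde\sigma_{xx}\tilde u-\Omega\tilde\sigma_x\tilde u_x-\Gamma_t\tilde\sigma\tilde u_x\big),&
\mathcal T_4&=-\int\Omega\,\tilde\sigma\tilde{\mathcal R}_x .
\end{align*}
Since $[\sigma]_s=[\sigma_{xx}]$ and $[\sigma]_t=[u_x]$, the term at $x=0$ equals $\frac12|\zeta|^2-(g_s-\nu g_t)$.

Jensen's inequality gives $(u^2)^s\ge\tilde u^2$ and $(\sigma_x^2)^s\ge\tilde\sigma_x^2$. The Gaussian Poincar\'e inequality gives $0\le(\sigma^2)^s-\tilde\sigma^2\le2s\,\tilde e$. By \eqref{Phi},
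\[
t\mathcal T_1\ge-C\big((\eta+\nu)\,tE_*+\eta^3+\eta^2t\big).
\]
The difference $Q-\tilde P$ is the covariance of $\sigma$ and $u$ for a Gaussian measure, so $|\tilde P-Q|\lesssim\sqrt s\,\tilde e$. Furthermore,
\[
|\tilde u|+|\tilde\sigma_x|+\sqrt s\,(|\tilde u_x|+|\tilde\sigma_{xx}|)\lesssim\big(\Gamma_{2s}*e\big)^{1/2}.
\]
Hence
\[
t|\mathcal T_2|+t|\mathcal T_3|\lesssim\sqrt\nu\,\big(tE_*+\eta\,(tE_*)^{1/2}\big).
\]
Finally, \eqref{R} gives
\[
|\tilde{\mathcal R}_x|\lesssim\eta s^{-1}(\Gamma_{2s}*e)^{1/2}+s^{-1/2}\,\Gamma_{2s}*e+\eta s^{-1/2},
\]
and therefore
\[
t|\mathcal T_4|\lesssim\eta^2\nu^{-1}(tE_*)^{1/2}+\eta\nu^{-1/2}\,tE_*+\eta^2\nu^{-1/2}t .
\]
We now average, using \eqref{Eav} and $t\lesssim\delta^4$. The errors are $O(\sqrt\nu\,\eta^2+\eta^3/\nu)=O(\eta^{7/3})$. As $\av{t\mathcal N'}=O(\delta^4)$ by \eqref{total}, we get \eqref{key}.

\medskip
\emph{Step 3. Upper bound on $a(\nu)$.} The function $[\sigma]$ is almost harmonic in the variables $(t,s)$:
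\[
[\sigma]_{tt}+[\sigma]_{ss}=-[\mathcal R]_s,\qquad |[\mathcal R]_s|\lesssim\frac{\eta^2}{s^2}+\frac{E(t,2s)+\eta}{s}.
\]
Hence $g_{tt}+g_{ss}\ge-C\eta\,|[\mathcal R]_s|$. Let $\nu\le\lambda\le1/\nu$, and evaluate all functions at $s=\lambda t$. A direct computation, followed by \eqref{total} and \eqref{Eav}, gives
\[
a'(\lambda)=\av{t^2(g_{tt}+g_{ss})}-\Big\langle t\frac d{dt}(tg_t)\Big\rangle\ge-C\eta^3(1+\lambda^{-2}).
\]
It follows that $a(\lambda)\ge a(\nu)-C\eta^3/\nu$.

Let $m(\lambda)=\av{g(t,\lambda t)}\ge0$. Then $m'=\av{tg_s}$, and $\av{t(g_t+\lambda g_s)}=O(\delta^4)$ by \eqref{total}. Thus $a=(1+\lambda^2)m'+O(\lambda\delta^4)$. Integrating in $\lambda$, we find
\[
m(1/\nu)\ge m(1/\nu)-m(\nu)\ge\big(a(\nu)-C\eta^3/\nu\big)\int_\nu^{1/\nu}\frac{d\lambda}{1+\lambda^2}-C\delta^3 .
\]
The last integral lies between $1$ and $2$. From \eqref{data}, $|[\sigma](0,s)|\lesssim\delta\e/\sqrt s$. So Lemma \ref{lem:memory} gives $m(1/\nu)\lesssim\eta^2\nu$, and we conclude that
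\begin{equation}\label{area}
a(\nu)\le C\eta^{7/3}.
\end{equation}

\medskip
\emph{Step 4. Lower bound on $\zeta$.} The function $\zeta$ solves the Cauchy--Riemann equation
\[
\zeta_t=-i\zeta_s-i[\mathcal R_x],\qquad |[\mathcal R_x]|\lesssim\eta^2s^{-3/2}+s^{-1/2}\big(E(t,2s)+\eta\big).
\]
Let $f(\lambda)=\av{\sqrt t\,\zeta(t,\lambda t)}$ for $\nu\le\lambda\le1/\nu$. Applying \eqref{total} to $\sqrt t\,\zeta(t,\lambda t)$, and then \eqref{Eav}, we get
\[
\tfrac12f+(\lambda-i)f'=i\av{t^{3/2}[\mathcal R_x]}+O(\delta^4)=O\big(\eta^2(\lambda^{1/2}+\lambda^{-3/2})\big).
\]
Hence $(\lambda-i)^{1/2}f(\lambda)$ varies by $O(\eta^2/\nu)$ on $[\nu,1/\nu]$.

From \eqref{data}, $\sqrt s\,[\sigma_x](0,s)=\delta/\sqrt\pi+O(\delta\e^2/s)$. By Lemma \ref{lem:memory},
\[
\nu^{-1/2}\Re f(1/\nu)=\delta/\sqrt\pi+O(\eta\sqrt\nu).
\]
Since $\eta^2/\nu=\eta\sqrt\nu=\delta^{7/6}$, we obtain $|f(\nu)|\ge\delta/2$ for small $\delta$. By Jensen's inequality, $\av{t|\zeta(t,\nu t)|^2}\ge\delta^2/4$.

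Together with \eqref{key} and \eqref{area}, this gives $\delta^2\lesssim\eta^{7/3}=\delta^{49/24}$, which is false for small $\delta$.
\end{proof}

\section{Construction of solutions in the semilinear case}\label{sec:semi}

In this section the space variable is $y$, and $I=2t\partial_t+y\partial_y$. We split the solution into an explicit singular part and a remainder that vanishes at $t=0$. The remainder is estimated in $L^2$ together with its image under $I$. This technique was used for the modified KdV equation in \cite{CC}, and the use of the scaling operator goes back to \cite{HN}. Pointwise bounds come from the following inequality of Klainerman--Sobolev type.

\begin{lem}\label{lem:KS}
For $t>0$ and $w\in\mathcal S(\R)$,
\[
|w(y)|+\frac{t\,|w_y(y)|}{|y|+\sqrt t}\lesssim t^{-1/4}\big(\|w\|_{L^2}+\|2itw_{yy}+yw_y\|_{L^2}\big).
\]
\end{lem}

\begin{proof}
By scaling, we may assume that $t=1$ and that the bracket equals $1$. We work on an interval $|y-y_0|\le1$. The function
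\[
Z=2iw_y+yw=2ie^{iy^2/4}\big(e^{-iy^2/4}w\big)_y
\]
satisfies $\|Z_y\|_{L^2}\le1$. So $Z=Z_0+O(1)$, where $Z_0$ is a smooth average of $Z$. An integration by parts shows that $Z_0=O(1+|y_0|)$.

Let $w_1=w$ if $|y_0|\le2$, and $w_1=w-Z_0/y$ otherwise. In both cases $w_1$ is bounded in $L^2$ of the interval, and $2i\partial_yw_1+yw_1=O(1)$. Thus $e^{-iy^2/4}w_1$ has a bounded derivative. It follows that $w_1$ and $w$ are $O(1)$. Then $w_y=O(1+|y_0|)$, by the bound on $Z$.
\end{proof}

\begin{prop}\label{prop:semi}
Let $f\in C_c^\infty(\mathbb C;\mathbb C)$ with $f(0)=0$, and fix $T,R>0$. Let $0<\e,\delta\le1$. Suppose that $b$ is real, that $b=b_\pm$ for $\pm y\ge2\e$, and that $|\partial^jb|\lesssim_j\delta\e^{-j}$ for all $j\geq0$. Then
\[
i\psi_t+\psi_{yy}=f(\psi),\qquad\psi(0)=b,
\]
has a smooth solution on $[0,T]\times\R$ with $|\psi|\lesssim\delta$. For $|y|\le R$ and $r\ge\sqrt t$,
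\begin{equation}\label{semi}
|\psi-b|\lesssim\frac{\delta\sqrt t}{|y|+\sqrt t},\qquad|\psi_y|\lesssim\frac\delta{\sqrt t},\qquad\|I\psi\|_{L^2(-r,r)}\lesssim\delta\sqrt r .
\end{equation}
As $\e\to0$ with $b_\pm$ fixed, $\psi$ converges in $C([0,T];L^2_{\rm loc})$, and $\psi,\psi_y$ converge locally uniformly for $t>0$. The limit depends only on $b_\pm$.
\end{prop}

\begin{proof}
\emph{Step 1. The singular part.} Let $z=e^{it\partial_y^2}b$. Since $z_y=e^{it\partial_y^2}b'$ and $Iz=e^{it\partial_y^2}(yb')$, we have
\[
|z_y|\lesssim\delta/\sqrt t,\qquad \|Iz\|_{L^2}+\|Iz\|_{L^\infty}\lesssim\delta .
\]
The function $z-b$ is the convolution of $b'$ with a Fresnel integral, which is $O((1+|y|/\sqrt t)^{-1})$. So $\|z-b\|_{L^2}\lesssim\delta$, and the first bound in \eqref{semi} holds for $z$ when $|y|+\sqrt t\ge8\e$. In the remaining region, that bound follows from $|z-b|\le t\|z_{yy}\|_{L^\infty}\lesssim\delta t/\e^2$.

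Let $c_\pm(t)$ solve $ic_\pm'=f(c_\pm)$ with $c_\pm(0)=b_\pm$. Take smooth functions $\chi_\pm$ with sum $1$, such that $\chi_\pm=1$ for $\pm y\ge1$. Set $\beta=\sum_\pm\chi_\pm(c_\pm-b_\pm)$. This function is $O(\delta t)$, and so are its space derivatives.

\medskip
\emph{Step 2. The remainder.} Write $\psi=z+\beta+w$. Then $w(0)=0$ and
\[
iw_t+w_{yy}=\mathcal G:=\sum_\pm\chi_\pm\big(f(\psi)-f(c_\pm)\big)-\beta_{yy}.
\]
For fixed $\e$, this equation has a globally Lipschitz nonlinearity with bounded derivatives, and a Schwartz source term. By the standard theory, $w$ exists on $[0,T]$ and is smooth in time with values in $\mathcal S(\R)$.

We have $\|\chi_\pm(\psi-c_\pm)\|_{L^2}\lesssim\delta+\|w\|_{L^2}$, and the same bound follows for $\mathcal G$. Gronwall's lemma gives $\|w\|_{L^2}\lesssim\delta t$.

Next, $(i\partial_t+\partial_y^2)Iw=(I+2)\mathcal G$ and $Iw(0)=0$. Up to terms that are $O(\delta)$ and supported in $[-1,1]$,
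\[
I\mathcal G=\sum_\pm\chi_\pm\Big(Df(\psi)(Iz+Iw)+\big(Df(\psi)-Df(c_\pm)\big)Ic_\pm\Big).
\]
So $\|I\mathcal G\|_{L^2}\lesssim\delta+\|Iw\|_{L^2}$, and $\|Iw\|_{L^2}\lesssim\delta t$.

Since $2itw_{yy}+yw_y=Iw+2it\mathcal G$, Lemma \ref{lem:KS} yields
\[
|w|\lesssim\delta t^{3/4},\qquad |w_y|\lesssim\delta t^{-1/4}(|y|+\sqrt t).
\]
Together with Step 1, these bounds prove $|\psi|\lesssim\delta$ and \eqref{semi}.

\medskip
\emph{Step 3. Convergence.} Two data with the same $b_\pm$ and widths at most $\e$ differ by $O(\sqrt\e)$ in $L^2$. As $f$ is Lipschitz, so do the corresponding solutions. Moreover $2it\psi_{yy}=I\psi-y\psi_y+2itf(\psi)$. Hence $\psi(t)$ is bounded in $H^2_{\rm loc}$, uniformly in $\e$ and locally uniformly in $t>0$. We conclude by interpolation.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume that $T\le1$. If a solution existed, it would satisfy (H1). Let $r_0$ and $t_*$ be given by Lemma \ref{lem:low1}. For $\e\le r_0/2$, Lemmas \ref{lem:up1} and \ref{lem:low1} give $\int_\e^{t_*}dt/t\lesssim1$. This is false for $\e=0$ and for all small $\e>0$.
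\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If the conclusion failed, (H2) would hold. For small $\delta$, Lemma \ref{lem:up2} would then contradict Proposition \ref{prop:low2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The form of \eqref{EK} is preserved by affine changes of $v$, combined with rescalings of $t$ and $u$. We may therefore assume that either $\kappa=1$, or $\kappa=v^{-4}$ and $v_*=1$. This changes the time interval and the norms only by constants. It may change the sign of the jump, which is not used below. We also assume $p(v_*)=0$. The nonlinearities $f$ below are cut off outside a neighborhood of $0$, which is harmless since $|\psi|\lesssim\delta$.

\medskip
\emph{Case $\kappa=1$.} We apply Proposition \ref{prop:semi} with $y=x$, $b=v(0)-v_*$ and $f(\psi)=-p(v_*+\Re\psi)$. Then $v=v_*+\Re\psi$ and $u=-\Im\psi_x$ solve \eqref{EK}. Moreover
\[
\|u\|_*\le2\|\psi\|_{L^\infty},\qquad Iv=\Re I\psi,\qquad Ju=-\Im I\psi+2tp(v).
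\]
All the assertions follow from the proposition.

\medskip
\emph{Case $\kappa=v^{-4}$.} Here $y$ is the Eulerian coordinate. Define $q$ by $2\rho q'(\rho)=\frac d{d\rho}p(1/\rho)$ and $q(1)=0$. We apply Proposition \ref{prop:semi} with
\[
f(\psi)=q(|1+\psi|^2)(1+\psi),\qquad b\Big(\int_0^xv(0,x')\,dx'\Big)=v(0,x)^{-1/2}-1 .
\]
Write $1+\psi=\sqrt\rho\,e^{i\Theta/2}$ with $\Theta$ small, and set $u=\Theta_y$. The Madelung equations are
\begin{equation}\label{mad}
\rho_t+(\rho u)_y=0,\qquad \Theta_t=-\frac{u^2}2-2q(\rho)+\frac{\rho_{yy}}\rho-\frac{\rho_y^2}{2\rho^2}.
\end{equation}
Introduce the mass coordinate by $dx=\rho\,dy-\rho u\,dt$ and $x(0,0)=0$. In the variables $(t,x)$, the pair $v=1/\rho$, $u$ solves \eqref{EK}--\eqref{data}, with $S_0=-\rho_{yy}+\rho_y^2/\rho$.

Let $|x|\le1$. From $y_t=u$ and \eqref{semi},
\begin{equation}\label{disp}
|y(t,x)-y(0,x)|\lesssim\delta\sqrt t,\qquad\text{and so}\qquad |y|+\sqrt t\sim|x|+\sqrt t .
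\end{equation}
The difference $b(y(t,x))-b(y(0,x))$ vanishes unless $|x|\lesssim\e+\sqrt t$, and it is $O(\delta\sqrt t/(\e+\sqrt t))$. With \eqref{semi}, this bounds the first part of the $\mathcal X$ norm by $C\delta$.

It also shows that $|xv-y|\lesssim\delta\sqrt t$ when $t\gtrsim\e^2$. Denote by $I_E$ the scaling operator in the variables $(t,y)$. For such $t$, \eqref{mad} and \eqref{semi} give
\begin{align*}
Iv&=I_Ev+(2tu+xv-y)v_y=I_Ev+O(\delta),\\
Ju&=\rho\,I_E\Theta+(x-\rho y)u+O(t|\psi_y|^2+\delta t)=\rho\,I_E\Theta+O(\delta).
\end{align*}
Since $|I_Ev|+|I_E\Theta|\lesssim|I_E\psi|$, the second part of the $\mathcal X$ norm is also $O(\delta)$.

Consider now an interval as in the definition of $\|u\|_*$, and let $\mathcal J$ be its Eulerian image at time $t$. By \eqref{disp}, $\int_{\mathcal J}dy/(|y|+\sqrt t)\lesssim1$. The integral of $u\,dx$ over the interval equals
\[
2\Im\int_{\mathcal J}(1+b)\psi_y\,dy+2\Im\int_{\mathcal J}(\bar\psi-b)\psi_y\,dy .
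\]
The first term is $O(\delta)$, by an integration by parts and $\|b'\|_{L^1}\lesssim\delta$. The second is $O(\delta^2)$ by \eqref{semi}.

Finally, let $\e\to0$. We have $x(t,y)=x(0,y)-\int_0^t\rho u\,dt'$, and the integrand is locally $O(\delta/\sqrt{t'})$. So the changes of variables converge locally uniformly, and the same holds for $v,v_x,u$ when $t>0$. Since $S=p+G(v)_{xx}-\frac12\kappa'v_x^2$, the limit solves \eqref{EK} in the sense of distributions.

As $t\to0$, the limit $\psi(t)$ tends in $L^2_{\rm loc}$ to a real step function. This gives the convergence of $v(t)$, and shows that $\Theta(t)\to0$ in $L^2_{\rm loc}$. Here $h(v)=v$, and for any test function $\chi$,
\[
\int\chi\,vu\,dx=\int\chi(x(t,y))\,\Theta_y\,dy=-\int\chi'(x(t,y))\,\rho\,\Theta\,dy\longrightarrow0 . \qedhere
\]
\end{proof}

\end{document}
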